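\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \nn {\mathbb{N}}
\def \crit {2^\star}
\def \ua {u_\alpha}
\def \va {v_\alpha}
\def \wa {w_\alpha}
\def \xa {x_\alpha}
\def \ma {\mu_\alpha}
\def \ea {\epsilon_\alpha}
\def \Fa {\Phi_\alpha}
\def \La {\Lambda_\alpha}
\def \one {\mathbf{1}}

\title[A short proof of the pointwise control of bubbling]{A short proof of the pointwise control of bubbling for high order critical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Robert's sharp pointwise bound for solutions to
$$\Delta_g^k\ua+\hbox{lot}=|\ua|^{\crit-2-\ea}\ua$$
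on a closed manifold that split, in the energy space, into a weak limit and a bubble. The proof needs no blow-up analysis, no Green's function with Hardy potential and no linearization. We cut $|\ua|$ at a large multiple of the expected bound. The excess is small in $L^{\crit}$, and a weighted form of Hedberg's inequality absorbs it in one step. The same proof covers any finite number of bubbles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Throughout, $(M,g)$ is a closed connected smooth Riemannian manifold of dimension $n$, and $k$ is an integer with $2\leq 2k<n$. We set $\Delta_g:=-\hbox{div}_g\nabla$ and $\crit:=\frac{2n}{n-2k}$. We study sequences $(\ua)_{\alpha\in\nn}$ in $C^{2k}(M)$, of arbitrary sign, such that
\begin{equation}\label{eq:ua}
P_\alpha\ua=|\ua|^{\crit-2-\ea}\ua\ \hbox{ in }M,\qquad \ea\in[0,\crit-2),\quad \ea\to0.
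\end{equation}
The operators $P_\alpha$ are modeled on the conformally covariant operators of \cite{GJMS}. They belong to the following class, taken from \cite{R}. We write $H_j^s(M)$ for the Sobolev space of functions with $j$ derivatives in $L^s(M)$.

\begin{defi}\label{def:op}
Given $L>0$, an operator
$$P=\Delta_g^k+\sum_{i=0}^{k-1}(-1)^i\nabla^i(A^{(i)}\nabla^i)$$
is of type $O_{k,L}$ if each $A^{(i)}$ is a field of symmetric bilinear forms on $i$-tensors with $\Vert A^{(i)}\Vert_{C^i}\leq L$, and if $\int_M uPu\,dv_g\geq L^{-1}\Vert u\Vert_{H_k^2}^2$ for all $u\in C^\infty(M)$.
\end{defi}

We fix $r_g\in(0,i_g)$, where $i_g$ is the injectivity radius, and a smooth function $\eta$ equal to $1$ on $[0,r_g/2]$ and to $0$ on $[r_g,+\infty)$. The space $D_k^2(\rn)\subset L^{\crit}(\rn)$ is the closure of $C_c^\infty(\rn)$ for the norm $\Vert\nabla^k\cdot\Vert_2$.

\begin{defi}\label{def:bubble}
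The bubble with centers $\xa\in M$, radii $\ma>0$, $\ma\to0$, and profile $U\in D_k^2(\rn)\setminus\{0\}$ is the sequence
\begin{equation}\label{eq:bubble}
B_\alpha(x):=\eta(d_g(x,\xa))\,\ma^{-\frac{n-2k}{2}}\,U\left(\frac{\exp_{\xa}^{-1}(x)}{\ma}\right),
\end{equation}
where each $T_{\xa}M$ is identified with $\rn$ by some orthonormal basis.
\end{defi}

Our purpose is to give a simple proof of the main theorem of Robert \cite{R}.

\begin{theorem}\label{th:main}
Let $L>0$, let $(P_\alpha)_\alpha$ be operators of type $O_{k,L}$, and let $\ua\in C^{2k}(M)$ solve \eqref{eq:ua}. Suppose that
$$\ua=u_0+B_\alpha+o(1)\ \hbox{ in }H_k^2(M),$$
where $u_0\in C^{2k}(M)$ and $(B_\alpha)_\alpha$ is a bubble with centers $\xa$ and radii $\ma$. Then, for some $C>0$,
\begin{equation}\label{est:main}
|\ua(x)|\leq C\Vert u_0\Vert_\infty^{(\crit-1)^2}+C\left(\frac{\ma}{\ma^2+d_g(x,\xa)^2}\right)^{\frac{n-2k}{2}}
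\end{equation}
for all $x\in M$ and all $\alpha$.
\end{theorem}

This is Theorem 1.3 of \cite{R}, in the form in which it is restated and proved there as Theorem 6.1. (The numerator is printed as $\ma^2$ in Theorem 1.3. This is a misprint, since $(\ua)_\alpha$ would then be bounded.) The hypothesis (SCC) of \cite{R} asks for uniform coercivity and for the convergence of the coefficients in $C^{i,\theta}$, so it implies ours. We extract no subsequence, so the proof also applies to families with a continuous parameter, for parameters close to the limit. In \cite{R}, estimate \eqref{est:main} is inserted into a Pohozaev identity to locate the concentration point. We do not revisit that application.

\smallskip\noindent For $k=1$ and positive solutions, bounds of this kind go back to Atkinson-Peletier \cite{AP} and Han \cite{Han}. Druet-Hebey-Robert \cite{DHR} treated an arbitrary number of bubbles with the help of the maximum principle. Two methods are available when the maximum principle is not.

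The first is that of Robert \cite{R,R2}. Blow-up arguments show that the nonlinearity acts as a small Hardy potential away from the core of the bubble. One then constructs and estimates the Green's function of the operator with this potential. This gives \eqref{est:main} up to the loss of a small power, and a further iteration removes the loss. The argument occupies Sections 5 to 11 and two appendices of \cite{R}.

The second is due to Premoselli \cite{Pre} for $k=1$, and was carried to higher order by Carletti \cite{Car} and Carletti-Premoselli \cite{CP}. One inverts the equation linearized at the sum of the bubbles, in weighted spaces and modulo its approximate kernel, and concludes by a nonlinear perturbation argument. This method gives more than an upper bound, since it also estimates the difference between $\ua$ and the bubbles.

\medskip\noindent Our proof uses neither method. Let $\Fa$ be the expected bound, let $p:=\crit-1$, and let $I$ be the Riesz potential with kernel $d_g^{2k-n}$. Take $\ea=0$ for this outline. Linear theory gives $|\ua|\leq C\,I(|\ua|^p)$. The key point is the inequality
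\begin{equation}\label{eq:key:intro}
\left\Vert\frac{I(w^p)}{\Fa}\right\Vert_\infty\leq C\,\Vert w\Vert_{\crit}^{p-1}\left\Vert\frac{w}{\Fa}\right\Vert_\infty\quad\hbox{for }w\geq0,
\end{equation}
which follows from H\"older's inequality. It holds for the sharp weight, and it is \emph{linear} in the weighted norm. We apply it to $w:=(|\ua|-K\Fa)_+$, which is small in $L^{\crit}$ when $K$ is large. This gives
$$\Vert\ua/\Fa\Vert_\infty\leq CK^p+\tfrac12\Vert\ua/\Fa\Vert_\infty,$$
and the theorem follows.

\smallskip\noindent The ingredients have classical sources. For a constant weight, \eqref{eq:key:intro} is a case of Hedberg's inequality \cite{Hed}. Splitting a critical term into a controlled part and a part of small critical norm is the device of Brezis-Kato \cite{BK}. For $k=1$, Devillanova-Solimini \cite{DS} turned a bubble decomposition into integral bounds by a related splitting. Supremum norms weighted by bubbles are used in \cite{Pre,Car,CP}. The linear estimate is the usual upper bound on the Green's function. We prove it by a known duality argument, in the spirit of Dolzmann-M\"uller \cite{DM} and Hofmann-Kim \cite{HK}, which also appears in \cite[Sections 7--9]{R}. Our contribution is to combine \eqref{eq:key:intro} with the truncation at height $K\Fa$; we have not found this argument in the literature. The only results used without proof are the Sobolev embeddings and the textbook $L^s$ theory recalled in Appendix \ref{app:reg}.

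\medskip\noindent Section \ref{sec:gene} states two more general results. Section \ref{sec:riesz} proves \eqref{eq:key:intro}, and Section \ref{sec:strong} derives Theorem \ref{th:main} from it. The linear estimate is proved in Section \ref{sec:green}. Section \ref{sec:hardy} is not needed for Theorem \ref{th:main}: it recovers the theorem of \cite{R} on equations with a Hardy potential.

\smallskip\noindent{\it Notations:} We write $d:=d_g$, $t_+:=\max(t,0)$, and $B_r(x)$ for open geodesic balls. Integrals over $M$ are taken with respect to $dv_g$. Constants $C$ may change from line to line and never depend on $\alpha$. We set
$$m:=\frac{n-2k}{2}\ \hbox{ and }\ p:=\crit-1,\quad\hbox{so that}\quad m\crit=n,\quad m(p-1)=2k,\quad 2mp=n+2k.$$
For $f\geq 0$ measurable, $z\in M$ and $\mu>0$, we define
$$If(x):=\int_M\frac{f(y)}{d(x,y)^{2m}}\,dv_g(y),\qquad b_{z,\mu}(x):=\frac{\mu^m}{(\mu+d(x,z))^{2m}}.$$
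The last term of \eqref{est:main}, without its constant, lies between $b_{\xa,\ma}(x)$ and $2^mb_{\xa,\ma}(x)$.

\section{More general results}\label{sec:gene}

\subsection{Several bubbles}
The proof does not depend on the number of bubbles or on their relative positions, and the profiles need not solve any equation. We therefore prove the following statement directly.

\begin{theorem}\label{th:multi}
Let $(P_\alpha)_\alpha$ be of type $O_{k,L}$ and let $\ua\in C^{2k}(M)$ solve \eqref{eq:ua}. Let $u_0\in L^\infty(M)$ and $N\geq1$. For $i=1,\dots,N$, let $B_\alpha^i$ be given by \eqref{eq:bubble} with arbitrary $\xa^i\in M$, $\ma^i>0$ and $U^i\in L^{\crit}(\rn)$. Suppose that
$$R_\alpha:=\ua-u_0-\sum_{i=1}^NB_\alpha^i\to0\ \hbox{ in }L^{\crit}(M).$$
Then, for some $C>0$ and all $\alpha$,
$$|\ua|\leq C\Fa\ \hbox{ in }M,\quad\hbox{where }\ \Fa:=\Vert u_0\Vert_\infty+\sum_{i=1}^Nb_{\xa^i,\ma^i}.$$
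\end{theorem}

Since $H_k^2(M)\hookrightarrow L^{\crit}(M)$, Theorem \ref{th:main} is the case $N=1$. The exponent of $\Vert u_0\Vert_\infty$ in \eqref{est:main} plays no role: $u_0$ is fixed, and any two positive powers of $\Vert u_0\Vert_\infty$ differ by a positive factor. For bounds with several bubbles, see \cite{DHR,Pre,CP} and the further work of Robert on closed manifolds cited in \cite{CP}. We claim novelty only for the proof.

\smallskip\noindent Two complements to Theorem \ref{th:main} stated in \cite{R} follow at once. The functions $\ma^m\ua(\exp_{\xa}(\ma\,\cdot))$ converge to $U$ in $L^{\crit}_{loc}(\rn)$, so \eqref{est:main} gives $|U(X)|\leq C(1+|X|)^{2k-n}$ almost everywhere. Next, let $y_\alpha$ be a maximum point of $|\ua|$ and set $\nu_\alpha:=|\ua(y_\alpha)|^{-1/m}$. Since $U\not\equiv0$, the same convergence gives $\liminf\ma^m|\ua(y_\alpha)|>0$. Then \eqref{est:main} at $y_\alpha$ shows that $\nu_\alpha$ is comparable to $\ma$ and that $d(\xa,y_\alpha)=O(\ma)$. So \eqref{est:main} also holds with $(y_\alpha,\nu_\alpha)$ in place of $(\xa,\ma)$.

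\subsection{Linear equations with a Hardy potential}
In \cite{R}, Theorem \ref{th:main} is deduced from a linear statement of independent interest. We do not use that statement, but it too has a short proof.

\begin{theorem}\label{th:hardy}
Let $(P_\alpha)_\alpha$ be of type $O_{k,L}$. Let $\va\in C^{2k}(M)$, $V_\alpha\in L^1(M)$ and $f_\alpha\in L^\infty(M)$ satisfy $P_\alpha\va=V_\alpha\va+f_\alpha$. Let $\xa\in M$ and $\ma>0$ with $\ma\to0$, and set $\theta_\alpha:=\ma+d(\cdot,\xa)$. Suppose that:
\begin{itemize}
\item[(a)] for each $R>0$ there is $C_R>0$ such that $|\nabla^j\va|\leq C_R\,\ma^{-m-j}$ in $B_{R\ma}(\xa)$ for all $0\leq j\leq2k-1$ and all $\alpha$;
\item[(b)] for each $\lambda>0$ there is $R_\lambda>0$ such that $d(\cdot,\xa)^{2k}|V_\alpha|\leq\lambda$ outside $B_{R_\lambda\ma}(\xa)$ for all $\alpha$.
\end{itemize}
Then for all $\sigma,\gamma\in(0,n-2k)$ there is $C>0$ such that, for all $\alpha$,
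$$|\va|\leq C\Psi_\alpha\ \hbox{ in }M,\quad\hbox{where }\ \Psi_\alpha:=\Vert f_\alpha\Vert_\infty\,\theta_\alpha^{-\sigma}+\ma^{\gamma-m}\,\theta_\alpha^{-\gamma}.$$
\end{theorem}

Taking $\sigma=\nu$ and $\gamma=(2-\nu)m$ with $\nu\in(0,1)$ gives Theorem 3.1 of \cite{R}.

\section{Preliminary material: a weighted Hedberg inequality}\label{sec:riesz}

Since $M$ is compact, $\hbox{Vol}_g(B_r(x))\leq Cr^n$ for all $x\in M$ and $r>0$. Summing over dyadic annuli, we get for $0\leq s<n<t$ and all $x\in M$, $r>0$,
\begin{equation}\label{eq:int}
\int_{B_r(x)}d(x,\cdot)^{-s}\leq C_s\,r^{n-s},\qquad\int_{M\setminus B_r(x)}d(x,\cdot)^{-t}\leq C_t\,r^{n-t}.
\end{equation}
In particular, uniformly in $z$ and $\mu$,
\begin{equation}\label{eq:norms}
I1\leq C,\qquad\int_Mb_{z,\mu}\leq C\mu^m,\qquad\Vert b_{z,\mu}\Vert_{\crit}\leq C.
\end{equation}
For the last bound, use $b_{z,\mu}\leq\mu^{-m}$ in $B_\mu(z)$ and $b_{z,\mu}\leq\mu^md(\cdot,z)^{-2m}$ outside.

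\begin{lemma}\label{lem:key}
Let $\Phi:=a+\sum_{i=1}^Nb_{z_i,\mu_i}$, where $a\geq0$, $z_i\in M$ and $\mu_i>0$. There is $C>0$, depending only on $(M,g)$, $k$ and $N$, such that $I\Phi\leq C\Phi$ and such that, for all $\Lambda>0$ and all measurable $w$,
\begin{equation}\label{eq:key}
0\leq w\leq\Lambda\Phi\quad\Longrightarrow\quad I(w^p)\leq C\Lambda\,\Vert w\Vert_{\crit}^{p-1}\,\Phi.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Vert w\Vert_{\crit}\neq0$.

\smallskip\noindent{\bf Step 1: a constant weight.} For any $r>0$, we bound $w$ by $\Vert w\Vert_\infty$ in $B_r(x)$, and we use H\"older's inequality with exponents $\crit/p$ and $\crit$ outside. Since $2m\crit=2n$, \eqref{eq:int} gives
$$I(w^p)(x)\leq C\Vert w\Vert_\infty^p\,r^{2k}+C\Vert w\Vert_{\crit}^p\,r^{-m}.$$
Recall that $2k=m(p-1)$. The choice $r^m=\Vert w\Vert_{\crit}/\Vert w\Vert_\infty$ yields, for any bounded $w\geq0$,
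\begin{equation}\label{eq:hed}
I(w^p)\leq C\Vert w\Vert_\infty\Vert w\Vert_{\crit}^{p-1}.
\end{equation}

\smallskip\noindent{\bf Step 2: one bubble.} Let $b:=b_{z,\mu}$ and $\theta:=\mu+d(\cdot,z)$, and suppose that $0\leq w\leq\Lambda b$. For any $r>0$, we use H\"older's inequality in $B_r(z)$ and the bound $w\leq\Lambda\mu^md(\cdot,z)^{-2m}$ outside. Since $2mp=n+2k$, \eqref{eq:int} gives
$$\int_Mw^p\leq C\Vert w\Vert_{\crit}^p\,r^m+C(\Lambda\mu^m)^p\,r^{-2k}.$$
The choice $r^m=\Lambda\mu^m/\Vert w\Vert_{\crit}$ yields
\begin{equation}\label{eq:mass}
\int_Mw^p\leq C\Lambda\mu^m\Vert w\Vert_{\crit}^{p-1}.
\end{equation}
Now fix $x\in M$ and set $D:=B_{\theta(x)/2}(x)$. In $D$ we have $\theta\geq\theta(x)/2$, hence $b\leq4^mb(x)$. Outside $D$, the kernel $d(x,\cdot)^{-2m}$ is at most $4^m\theta(x)^{-2m}=4^m\mu^{-m}b(x)$. So for any $f\geq0$,
\begin{equation}\label{eq:split}
If(x)\leq I(\one_Df)(x)+4^m\,b(x)\,\mu^{-m}\int_Mf.
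\end{equation}
Take $f=w^p$. We estimate the first term by \eqref{eq:hed} applied to $\one_Dw\leq4^m\Lambda b(x)$, and the second by \eqref{eq:mass}. This gives
$$I(w^p)(x)\leq C\Lambda\Vert w\Vert_{\crit}^{p-1}b(x).$$
Taking $f=b$ in \eqref{eq:split} and using \eqref{eq:norms}, we also get $Ib\leq Cb$.

\smallskip\noindent{\bf Step 3: sums.} Set $b_0:=a$ and $b_i:=b_{z_i,\mu_i}$ for $i\geq1$. The bound $I\Phi\leq C\Phi$ follows by linearity. If $0\leq w\leq\Lambda\Phi$, set $w_i:=wb_i/\Phi$. Then $w=\sum_{i=0}^Nw_i$, with $0\leq w_i\leq w$ and $w_i\leq\Lambda b_i$. By Steps 1 and 2,
$$I(w^p)\leq(N+1)^{p-1}\sum_{i=0}^NI(w_i^p)\leq C\Lambda\Vert w\Vert_{\crit}^{p-1}\sum_{i=0}^Nb_i.$$
This is \eqref{eq:key}.
\end{proof}

\section{Strong pointwise control: proof of Theorems \ref{th:main} and \ref{th:multi}}\label{sec:strong}

The operators enter only through the following linear estimate, which is proved in Section \ref{sec:green}.

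\begin{proposition}\label{prop:green}
There is $C>0$, depending only on $(M,g)$, $k$ and $L$, such that for all $P$ of type $O_{k,L}$ and all $u\in C^{2k}(M)$,
$$|u|\leq C\,I(|Pu|)\ \hbox{ in }M.$$
\end{proposition}

We work under the hypotheses of Theorem \ref{th:multi}. Since $\Fa$ is continuous and positive, the number
$$\La:=\max_M\frac{|\ua|}{\Fa}$$
is finite for each $\alpha$. It is therefore enough to bound $\La$ for large $\alpha$. For $K\geq1$, we define
$$\wa^K:=(|\ua|-K\Fa)_+.$$

\medskip\noindent{\bf Step 1: the excess is small.} We claim that
\begin{equation}\label{eq:small}
\lim_{K\to+\infty}\ \limsup_{\alpha\to+\infty}\ \Vert\wa^K\Vert_{\crit}=0.
\end{equation}
Since $|u_0|\leq K\Vert u_0\Vert_\infty$ almost everywhere, we have
$$\wa^K\leq|R_\alpha|+\sum_{i=1}^N\big(|B_\alpha^i|-Kb_{\xa^i,\ma^i}\big)_+.$$
The first term tends to $0$ in $L^{\crit}(M)$. For the others, the Jacobian of the exponential map is uniformly bounded on balls of radius $r_g$, and $m\crit=n$. So the change of variable $x=\exp_{\xa^i}(\ma^iX)$ gives
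$$\int_M\big(|B_\alpha^i|-Kb_{\xa^i,\ma^i}\big)_+^{\crit}\leq C\int_{\rn}\left(\Vert\eta\Vert_\infty|U^i(X)|-\frac{K}{(1+|X|)^{2m}}\right)_+^{\crit}dX.$$
The right-hand side does not depend on $\alpha$, and it tends to $0$ as $K\to+\infty$ by dominated convergence. This proves \eqref{eq:small}.

\medskip\noindent{\bf Step 2: an integral inequality.} Let $\delta\in(0,1]$, and let $\alpha$ be so large that $\ea\leq\frac{p-1}{2}$. We have
$$t^{p-\ea}\leq\delta t+\delta^{-1}t^p\quad\hbox{for all }t\geq0.$$
Indeed, $t^{p-1-\ea}\leq\delta$ if $t\leq\delta^{2/(p-1)}$, and $t^{-\ea}\leq\delta^{-1}$ otherwise. Moreover $|\ua|\leq\La\Fa$ and $|\ua|\leq K\Fa+\wa^K$. So equation \eqref{eq:ua} and Proposition \ref{prop:green} give
\begin{equation}\label{eq:intineq}
|\ua|\leq C\Big(\delta\La\,I\Fa+\delta^{-1}K^p\,I(\Fa^p)+\delta^{-1}I\big((\wa^K)^p\big)\Big).
\end{equation}

\medskip\noindent{\bf Step 3: absorption.} We apply Lemma \ref{lem:key} to each term of \eqref{eq:intineq}. For the second term, $\Vert\Fa\Vert_{\crit}\leq C$ by \eqref{eq:norms}. For the third, $\wa^K\leq|\ua|\leq\La\Fa$. Dividing by $\Fa$ and taking the maximum, we get
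$$\La\leq C_1\Big(\delta+\delta^{-1}\Vert\wa^K\Vert_{\crit}^{p-1}\Big)\La+C_1\delta^{-1}K^p,$$
where $C_1\geq1$ does not depend on $\alpha$, $\delta$ or $K$. We choose $\delta:=1/(4C_1)$. By \eqref{eq:small}, we can then fix $K$ such that $\Vert\wa^K\Vert_{\crit}^{p-1}\leq\delta^2$ for all large $\alpha$. For these $\alpha$,
$$\La\leq\tfrac12\La+4C_1^2K^p,$$
and so $\La\leq8C_1^2K^p$. This proves Theorem \ref{th:multi}, and with it Theorem \ref{th:main}.\qed

\section{The bound on the inverse: proof of Proposition \ref{prop:green}}\label{sec:green}

Let $P$ be of type $O_{k,L}$, and set $\rho:=2\,\hbox{diam}(M)$. In this section, constants depend only on $(M,g)$, $k$ and $L$. We use two standard facts, whose derivation is given in Appendix \ref{app:reg}.
\begin{itemize}
\item[(E1)] For $2\leq s<\infty$, the operator $P:H_{2k}^s(M)\to L^s(M)$ is an isomorphism. In particular, its inverse $S$ is continuous from $L^n(M)$ to $C^0(M)$.
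\item[(E2)] If $f\in L^\infty(M)$ vanishes in $B_r(x)$, with $0<r\leq\rho$, then
$$|Sf(x)|\leq Cr^{-m}\Vert Sf\Vert_{L^{\crit}(B_r(x))}.$$
\end{itemize}
Since $P$ is symmetric, $\int_Mh\,Sf=\int_Mf\,Sh$ for all $f,h\in L^\infty(M)$. We write $q:=\crit/p$ for the exponent conjugate to $\crit$.

\medskip\noindent{\bf Step 1: the energy bound.} Let $h\in L^\infty(M)$. Sobolev's inequality and coercivity give
$$\Vert Sh\Vert_{\crit}^2\leq C\int_Mh\,Sh\leq C\Vert h\Vert_q\Vert Sh\Vert_{\crit},$$
so $\Vert Sh\Vert_{\crit}\leq C\Vert h\Vert_q$. With (E2), we get for $0<r\leq\rho$ that
\begin{equation}\label{eq:step1}
|Sh(y)|\leq Cr^{-m}\Vert h\Vert_q\quad\hbox{if $h$ vanishes in }B_r(y).
\end{equation}

\medskip\noindent{\bf Step 2: duality.} We claim that for $f\in L^\infty(M)$ and $0<r\leq\rho$,
\begin{equation}\label{eq:step2}
|Sf(x)|\leq Cr^{-2m}\Vert f\Vert_1\quad\hbox{if $f$ vanishes in }B_{2r}(x).
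\end{equation}
Set $E:=\Vert Sf\Vert_{L^{\crit}(B_r(x))}$ and $h:=\one_{B_r(x)}|Sf|^{p-1}Sf$. Then $h$ is bounded and $\Vert h\Vert_q=E^p$. For every $y\notin B_{2r}(x)$, the function $h$ vanishes in $B_r(y)$. So \eqref{eq:step1} gives
$$E^{p+1}=\int_Mh\,Sf=\int_{M\setminus B_{2r}(x)}f\,Sh\leq Cr^{-m}E^p\Vert f\Vert_1.$$
Thus $E\leq Cr^{-m}\Vert f\Vert_1$, and (E2) yields \eqref{eq:step2}.

\medskip\noindent{\bf Step 3: summation.} Let $u\in C^{2k}(M)$ and $x\in M$. For $j\geq0$, set $r_j:=2^{-j}\rho$ and $f_j:=\one_{B_{r_j}(x)\setminus B_{r_{j+1}}(x)}Pu$. Since $Pu=\sum_jf_j$ in $L^n(M)$, (E1) gives $u(x)=\sum_jSf_j(x)$. We apply \eqref{eq:step2} to $f_j$ with $r=r_j/4$. Since $d(x,\cdot)\leq r_j$ wherever $f_j\neq0$, we get
$$|u(x)|\leq C\sum_{j\geq0}r_j^{-2m}\Vert f_j\Vert_1\leq C\sum_{j\geq0}I(|f_j|)(x)=C\,I(|Pu|)(x).$$
This proves Proposition \ref{prop:green}.\qed

\section{Equations with a Hardy potential: proof of Theorem \ref{th:hardy}}\label{sec:hardy}

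Since $\va$ is bounded and $\min_M\Psi_\alpha>0$ for each $\alpha$, it is enough to consider large $\alpha$. We drop the index $\alpha$ and write $z$ for $\xa$.

\medskip\noindent{\bf Step 1: the weight.} We claim that for $0<\beta<2m$,
\begin{equation}\label{eq:power}
I(\theta^{-2k-\beta})\leq C_\beta\,\theta^{-\beta}.
\end{equation}
Fix $x\in M$ and set $t:=\theta(x)$. In $B_{t/2}(x)$ we have $\theta\geq t/2$. In $B_{2t}(z)\setminus B_{t/2}(x)$ we have $d(x,\cdot)\geq t/2$. Outside $B_{2t}(z)$ we have $d(x,\cdot)\geq d(z,\cdot)/2$. Therefore $I(\theta^{-2k-\beta})(x)$ is at most a constant times
$$t^{-2k-\beta}\int_{B_{t/2}(x)}d(x,\cdot)^{-2m}+t^{-2m}\int_{B_{2t}(z)}d(z,\cdot)^{-2k-\beta}+\int_{M\setminus B_{2t}(z)}d(z,\cdot)^{-n-\beta}.$$
By \eqref{eq:int}, each term is at most $C_\beta t^{-\beta}$, which proves \eqref{eq:power}. Taking $\beta=\sigma$ and $\beta=\gamma$, we get $I(\theta^{-2k}\Psi)\leq C\Psi$.

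\medskip\noindent{\bf Step 2: cutoff and absorption.} Let $\lambda>0$, to be chosen below, and set $R:=\max(1,R_\lambda)$. We take $\alpha$ so large that $2R\mu<\min(1,r_g)$. Let $\chi:M\to[0,1]$ be smooth, equal to $0$ in $B_{R\mu}(z)$ and to $1$ outside $B_{2R\mu}(z)$, with $|\nabla^j\chi|\leq C\mu^{-j}$ for $j\leq2k$. Set $\Lambda:=\max_M|\chi v|/\Psi$. We have
$$P(\chi v)=V\chi v+\chi f+[P,\chi]v,$$
and we bound the three terms in turn.
\begin{itemize}
\item Where $\chi\neq0$, we have $\theta\leq2d(\cdot,z)$. So (b) gives $|V\chi v|\leq4^k\lambda\Lambda\,\theta^{-2k}\Psi$.
\item Since $\theta$ is bounded, $|\chi f|\leq C\theta^{-2k}\Psi$.
\item The commutator involves at most $2k-1$ derivatives of $v$, and it vanishes outside $B_{2R\mu}(z)$. In this ball $\mu\leq\theta\leq3R\mu$, so (a) gives $|[P,\chi]v|\leq C_R\,\mu^{-m-2k}\leq C_R'\,\theta^{-2k}\Psi$.
\end{itemize}
Proposition \ref{prop:green} and Step 1 now give $\Lambda\leq C_2\lambda\Lambda+C_R''$, where $C_2$ does not depend on $\lambda$ or $\alpha$. Choosing $\lambda:=1/(2C_2)$, we get $\Lambda\leq2C_R''$. This bounds $v$ outside $B_{2R\mu}(z)$. Inside this ball, (a) gives $|v|\leq C\mu^{-m}\leq C\Psi$. Theorem \ref{th:hardy} is proved.\qed

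\appendix
\section{Regularity theorems}\label{app:reg}

Besides the Sobolev and Rellich embeddings, we use the following classical results; see Agmon-Douglis-Nirenberg \cite[Section 15]{ADN} and Aubin \cite[Chapters 2--4]{Aub}.

\begin{theorem}\label{th:iso}
For $1<s<\infty$ and every integer $j\geq0$, the operator $\Delta_g+1$ is an isomorphism from $H_{j+2}^s(M)$ onto $H_j^s(M)$.
\end{theorem}

\begin{theorem}\label{th:adn}
Let $\mathcal{L}=\sum_{|\beta|\leq2k}c_\beta\partial^\beta$ be a uniformly elliptic operator on the unit ball $B_1\subset\rn$, with bounded real coefficients and Lipschitz leading coefficients. Let $1<s<\infty$ and $0<t'<t\leq1$. Then for all $v\in H_{2k}^s(B_1)$,
$$\Vert v\Vert_{H_{2k}^s(B_{t'})}\leq C\left(\Vert\mathcal{L}v\Vert_{L^s(B_t)}+\Vert v\Vert_{L^s(B_t)}\right).$$
The constant depends only on $n,k,s,t,t'$, the ellipticity constant, and the above bounds on the coefficients.
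\end{theorem}

\noindent{\it Proof of} (E1). The operator $P-(\Delta_g+1)^k$ has order at most $2k-2$ and bounded coefficients, so it is compact from $H_{2k}^s(M)$ to $L^s(M)$. By Theorem \ref{th:iso}, $P$ is Fredholm of index $0$. For $s\geq2$ it is injective by coercivity, hence bijective. Finally, $H_{2k}^n(M)\hookrightarrow C^0(M)$.\qed

\medskip\noindent{\it Proof of} (E2). We may assume that $r\leq r_g$, since the case $r_g<r\leq\rho$ follows from the case $r=r_g$. Set $v(X):=Sf(\exp_x(rX))$ and $g_r:=(\exp_x^\star g)(r\,\cdot)$. By (E1), $v\in H_{2k}^s(B_1)$ for all $s<\infty$, and
$$\Delta_{g_r}^kv+\sum_{|\beta|\leq2k-2}r^{2k-|\beta|}c_\beta\,\partial^\beta v=0\ \hbox{ in }B_1,$$
with $|c_\beta|\leq C$. The metrics $g_r$ are comparable to the Euclidean metric and bounded in $C^{2k}$, uniformly in $x$ and $r$. So Theorem \ref{th:adn} applies with uniform constants.

Together with Sobolev's embedding, it turns an $L^s$ bound for $v$ on a ball into a bound on any smaller concentric ball. The new bound is in $L^{s'}$ with $1/s'=1/s-1/n$ if $s\leq n/(2k)$, and in $L^\infty$ if $s>n/(2k)$. Starting from $s=\crit$, after finitely many steps we get
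$$|Sf(x)|=|v(0)|\leq C\Vert v\Vert_{L^{\crit}(B_1)}\leq Cr^{-n/\crit}\Vert Sf\Vert_{L^{\crit}(B_r(x))}.$$
Since $n/\crit=m$, this is (E2).\qed

\end{document}
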